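\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rge}{rge}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Rdd}{\Rd\times\Rd}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\Fell}{\mathcal{F}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\restr}{\mathbin{\llcorner}}
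\newcommand{\eps}{\varepsilon}
\newcommand{\inpr}[1]{\langle #1\rangle}
\newcommand{\wto}{\xrightarrow{\mathrm{w}}}

\title{A short proof of the graphical and uniform consistency\\ of estimated optimal transport plans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elementary proof is given of Segers' theorem that optimal transport plans between weakly converging probability measures converge graphically, locally uniformly and, under conditions on their ranges, uniformly on unbounded sets. All parts of the theorem are covered, as is its version for random measures. Minty's surjectivity theorem reduces graphical convergence to a monotonicity inequality between two points, and that inequality follows by comparing both points with a third one lying between them. The proof uses no compactness in a space of sets, no closure theorem for maximal monotone mappings, and no uniqueness theorem for such mappings or their potentials.
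\end{abstract}

\section{Introduction and main results}

\subsection{Motivation}

Write $\Prob(\Rd)$ for the Borel probability measures on $\Rd$, with weak convergence denoted by $\wto$, and $\varPi(P,Q)$ for the couplings of $P,Q\in\Prob(\Rd)$. When second moments are finite, a coupling $\pi$ is optimal for the quadratic cost exactly when its support, $\spt\pi$, is cyclically monotone (Definition~\ref{def:mon}). The latter property makes sense without any moments \citep{McCann}, and a maximal cyclically monotone set $T\supset\spt\pi$ is then still referred to as an optimal transport plan. Such plans serve as multivariate rank and quantile functions \citep{CGHH,Hallin}. Their empirical versions are plans $T_n$ between estimates $P_n$ and $Q_n$, so one needs to know that $T_n$ approaches $T$.

Local uniform convergence was proved by \citet{ZP} under moment conditions. Global results are due to \citet{Hallin} for the spherical uniform reference measure and to \citet{GS} for homeomorphic transport maps and a strictly convex reference support. Graphical convergence was used in this context by \citet{dBL} and \citet{dVS}. The theorem of \citet{Segers}, restated below, needs neither moments nor densities.

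His proof extracts a convergent subsequence of $(T_n)_n$ in a compact space of closed sets. The limit is maximal monotone by a closure theorem \citep[Theorem~12.32]{RW}. It is identified locally through a uniqueness theorem of \citet[Corollary~1.5]{AA}, and globally through a further argument on convex potentials. The uniform statements are then reached by constructing suitable neighbourhoods of $T$. The Hilbert space version of the local statement in \citet{GHS} is also proved by extracting and identifying a limit set. The purpose of this note is to prove the full theorem without ever forming such a limit set. The theorem is Segers'; only the proof is the contribution here.

\subsection{Set convergence}

A set $S\subset\Rdd$ is read as the multivalued mapping $S(x)=\{y:(x,y)\in S\}$. Its two projections are $\dom S$ and $\rge S$, and $S^{-1}$ arises by exchanging the coordinates. For $A\subset\Rd$, put $S(A)=\bigcup_{x\in A}S(x)$ and $S\restr A=S\cap(A\times\Rd)$. A singleton $S(x)$ is identified with its element.

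For open $\E\subset\Rdd$, let $\Fell(\E)$ be the space of relatively closed subsets of $\E$ with the Fell topology. This topology is generated by the conditions of hitting a given open subset of $\E$ and of missing a given compact one, and it is metrizable \citep{Molchanov}. Thus $F_n\to F$ means that $F_n$ eventually hits each open set hit by $F$ and eventually misses each compact set missed by $F$.

Given closed sets $T_n,T\subset\Rdd$, let $\liminf T_n$ consist of the limits, and $\limsup T_n$ of the cluster points, of sequences $p_n\in T_n$. Both sets are closed. We will work with
\begin{equation}\label{eq:GH}
\Gamma=T\cap\liminf T_n \qquad\text{and}\qquad H=T\cup\limsup T_n .
\end{equation}
For open $\E\subset\Rdd$,
\begin{equation}\label{eq:Fell}
H\cap\E\subset\Gamma \quad\Longrightarrow\quad T_n\cap\E\to T\cap\E \ \text{ in } \Fell(\E).
\end{equation}
Indeed, an open subset of $\E$ hit by $T$ contains a point of $\liminf T_n$, so it is eventually hit by $T_n$. A compact subset of $\E$ hit by infinitely many $T_n$ contains a point of $\limsup T_n$, so it is hit by $T$.

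\subsection{Main results}

A set $E\subset\Rd$ \emph{recedes} in the direction of a unit vector $u$ if $x_n/|x_n|\to u$ for some $x_n\in E$ with $|x_n|\to\infty$. A compact convex set is \emph{strictly convex in direction} $u$ if $\inpr{u,\cdot}$ has exactly one maximizer on it. The Hausdorff distance $d_H(A,B)$ is the larger of $\sup_{a\in A}d(a,B)$ and $\sup_{b\in B}d(b,A)$. The next two results are Theorems~1.1 and~1.2 of \citet{Segers}.

\begin{theorem}\label{thm}
Suppose that $P_n\wto P$ and $Q_n\wto Q$ in $\Prob(\Rd)$, that $V=\intr(\spt P)$ is non-empty, and that $\pi$ is the unique member of $\varPi(P,Q)$ with cyclically monotone support. Let $\pi_n\in\varPi(P_n,Q_n)$, and let $T_n\supset\spt\pi_n$ and $T\supset\spt\pi$ be maximal cyclically monotone.

(a) Then $\pi_n\wto\pi$, $V\subset\dom T$, and $T_n\restr V\to T\restr V$ in $\Fell(V\times\Rd)$.

(b) Let $K\subset V$ be compact. For large $n$, the set $T_n(K)$ is compact and $K\subset\intr(\dom T_n)$. When $T$ is single-valued on $\partial K$, we have $d_H(T_n(K),T(K))\to0$. When $T$ is single-valued on $K$, we have
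\begin{equation}\label{eq:unif}
\sup_{x\in K}\,\sup_{y\in T_n(x)}|y-T(x)|\to0 .
\end{equation}
Hence, if $T$ is single-valued on a Borel set $W\subset V$ with $P(W)=1$, then $P$-almost every $x$ satisfies $T_n(x)\ne\emptyset$ for large $n$ and $\sup_{y\in T_n(x)}|y-T(x)|\to0$.

(c) Suppose that $C=\cl(\rge T)$ is bounded, that $\rge T_n\subset C$ for large $n$, and that some open $U\subset\spt P$ satisfies $T(U)\subset\intr(\rge T)$ and $\rge T\subset\cl T(U)$. Then $C$ is convex, $\dom T=\dom T_n=\Rd$ for large $n$, and $T_n\to T$ in $\Fell(\Rdd)$.

(d) Under the conditions of (c), let $E\subset\Rd$ be such that $T$ is single-valued on $\cl E$ and $C$ is strictly convex in every direction in which $E$ recedes. Then \eqref{eq:unif} holds with $E$ in place of $K$.
\end{theorem}

The idea is as follows. We show that $\Gamma$ consists precisely of the points that are monotonically related to all of $H$. By \eqref{eq:Fell}, part (a) then comes down to the inequality $\inpr{x'-x,y'-y}\ge0$ for $(x,y),(x',y')\in H$ with $x\in V$ and $x'\ne x$. Once we know that $V\subset\dom\Gamma$, we can choose $(a,b)\in\Gamma$ with $a$ strictly between $x$ and $x'$. Both points are monotonically related to $(a,b)$, which means that
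\[
\inpr{x'-x,y}\le\inpr{x'-x,b}\le\inpr{x'-x,y'},
\]
and this is the required inequality. Part (c) is the same comparison for the inverse mappings, with the intermediate point pushed slightly into the interior of $C$. Parts (b) and (d) follow by taking convergent subsequences of points.

\begin{theorem}\label{thm:random}
Let $P,Q,\pi,T$ be as in Theorem~\ref{thm}. Let $(P_n,Q_n,\pi_n,T_n)$ be random elements of $\Prob(\Rd)^2\times\Prob(\Rdd)\times\Fell(\Rdd)$ such that, almost surely, $\pi_n\in\varPi(P_n,Q_n)$ and $T_n\supset\spt\pi_n$ is maximal cyclically monotone. For (c), assume $\rge T_n\subset C$ almost surely, and for (d), assume also that $E$ is a countable union of closed sets. If $P_n\wto P$ and $Q_n\wto Q$ almost surely, then the conclusions of Theorem~\ref{thm} hold almost surely. If these two limits hold in distribution, then so do the limits in Theorem~\ref{thm}, and the statements for large $n$ hold with probability tending to one.
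\end{theorem}

Section~\ref{sec:mon} treats monotone mappings and Section~\ref{sec:coupling} the coupling measures. The two theorems are deduced in Section~\ref{sec:proofs}. The four lemmas used along the way are proved in Appendices~\ref{app:mon} and~\ref{app:coupling}.

\begin{notation}
The closed unit ball of $\Rd$ is $\ball$, and $\con A$ is the convex hull of $A$. Sums and multiples of sets are taken elementwise.
\end{notation}

\section{Convergence of monotone mappings}\label{sec:mon}

\subsection{Monotone mappings}

\begin{definition}\label{def:mon}
Two points $(x,y)$ and $(x',y')$ of $\Rdd$ are \emph{related} if $\inpr{x-x',y-y'}\ge0$. A set $S\subset\Rdd$ is \emph{monotone} if any two of its points are related. It is \emph{cyclically monotone} if $\sum_{i=1}^k\inpr{x_i,y_i-y_{i+1}}\ge0$ whenever $(x_1,y_1),\ldots,(x_k,y_k)\in S$ and $y_{k+1}=y_1$. In either case, \emph{maximal} refers to inclusion.
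\end{definition}

A maximal monotone set contains every point that is related to all of its points. In particular it is closed, and its inverse is again maximal monotone. The following textbook result is all that we quote from the theory of monotone mappings; see \citet{Minty} and \citet[Theorems~12.12, 12.17 and~12.25]{RW}.

\begin{theorem}[Minty, Rockafellar]\label{thm:Minty}
Maximal cyclically monotone sets are maximal monotone. If $S$ is maximal monotone, then for all $z\in\Rd$ and $\eps>0$ there is $y\in\Rd$ with $(z-\eps y,y)\in S$.
\end{theorem}

For the subdifferential of a closed proper convex function $\psi$, the second statement just says that $\psi+|\cdot-z|^2/(2\eps)$ attains its minimum.

\subsection{Graphical convergence}

In the rest of this section, $T_n$ and $T$ are maximal monotone, $\Gamma$ and $H$ are given by \eqref{eq:GH}, and $\Gamma$ is assumed to be non-empty. Note that $\Gamma$ is closed and monotone. The first lemma is a variation on the classical link between convergence of graphs and of resolvents \citep{Attouch}.

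\begin{lemma}[Maximality in the limit]\label{lem:max}
A point belongs to $\Gamma$ if and only if it is related to every point of $H$.
\end{lemma}

The second lemma replaces both uniqueness arguments in \citet{Segers}. That a maximal monotone mapping is determined by its values over a dense set is well known; see \citet{Qi}, \citet{AA}, \citet{COS} and, including the boundary of the domain, \citet{BY}. Here the following test is enough. Its proof is a variant of Minty's device of moving along a segment.

\begin{lemma}[Segment test]\label{lem:segment}
Let $(x,y)$ and $(x',y')$ be related to every point of a monotone set $G$. Suppose that, for some $s\in(0,1)$ and $v\in\Rd$, possibly $v=0$,
\[
(1-s)x+sx'+tv\in\dom G\qquad\text{for all } t\in(0,1].
\]
Then $(x,y)$ and $(x',y')$ are related.
\end{lemma}

The third lemma supplies the points of $\Gamma$ required by this test. It rests on the usual local boundedness estimate (\citealp{Rock69}; \citealp{AA}; \citealp[Lemma~3.4]{Segers}). Applied to the points in Theorem~\ref{thm:Minty}, the same estimate shows that the values are non-empty.

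\begin{lemma}[Non-empty and bounded values]\label{lem:bound}
Put $D=\intr(\con(\dom\Gamma))$.

(a) For compact $K\subset D$, there is $\rho>0$ such that, for all large $n$, the sets $T(x)$ and $T_n(x)$ are non-empty subsets of $\rho\ball$ for every $x\in K$.

(b) Every open subset of $\cl(\dom\Gamma)$ is contained in $D\cap\dom\Gamma$.
\end{lemma}

Together, the three lemmas give graphical convergence. Neither cyclical monotonicity nor a bounded range is needed.

\begin{proposition}[Local and global graphical convergence]\label{prop:graph}
(a) If $V$ is an open subset of $\cl(\dom\Gamma)$, then $H\restr V\subset\Gamma$.

(b) If $C=\cl(\rge\Gamma)$ has non-empty interior and contains $\rge H$, then $C$ is convex and $H=\Gamma$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:max}, all points of $H$ are related to all points of $\Gamma$.

(a) Let $(x,y),(x',y')\in H$ with $x\in V$. For small $s>0$, the point $(1-s)x+sx'$ lies in $V$, and so in $\dom\Gamma$ by Lemma~\ref{lem:bound}(b). Lemma~\ref{lem:segment} with $G=\Gamma$ and $v=0$ shows that the two points are related. Since $(x',y')\in H$ was arbitrary, $(x,y)\in\Gamma$ by Lemma~\ref{lem:max}.

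(b) Apply Lemma~\ref{lem:bound} to $T_n^{-1}$ and $T^{-1}$, so that $D=\intr(\con(\rge\Gamma))$. Its first part gives $D\subset\rge T\subset C$, and its second part then gives $\intr C\subset D\subset\rge\Gamma$. As $D\ne\emptyset$, we have $\cl D\supset\con(\rge\Gamma)$. Hence $C=\cl D$, which is convex.

Fix $c\in D$, let $(x,y),(x',y')\in H$, and put $m=(y+y')/2\in\cl D$. Since $D$ is open and convex, $m+t(c-m)\in D\subset\rge\Gamma$ for all $t\in(0,1]$. Lemma~\ref{lem:segment} with $G=\Gamma^{-1}$, $s=1/2$ and $v=c-m$ shows that the two points are related. So $H\subset\Gamma$ by Lemma~\ref{lem:max}.
\end{proof}

\section{Supports of the coupling measures}\label{sec:coupling}

The measures enter only through the next lemma, whose argument is that of \citet[Lemma~9]{McCann}.

\begin{lemma}[Limit of the couplings]\label{lem:coupling}
In the setting of Theorem~\ref{thm}, we have $\pi_n\wto\pi$ and $\spt P\subset\cl(\dom\Gamma)$. In particular, $\Gamma\ne\emptyset$.
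\end{lemma}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm}]
\textbf{(a)} By Lemma~\ref{lem:coupling}, $\pi_n\wto\pi$ and $V\subset\cl(\dom\Gamma)$. Lemma~\ref{lem:bound}(b) gives $V\subset D\cap\dom T$, and Proposition~\ref{prop:graph}(a) gives $H\restr V\subset\Gamma$. Now apply \eqref{eq:Fell}.

\smallskip\noindent\textbf{(b)} Apply Lemma~\ref{lem:bound}(a) to a compact neighbourhood of $K$ in $V$. For large $n$, we get $K\subset\intr(\dom T_n)$, while $T_n\restr K$ and $T\restr K$ are closed subsets of $K\times\rho\ball$. Their projections $T_n(K)$ and $T(K)$ are therefore compact. Moreover, since $H\restr K\subset T$,
\begin{equation}\label{eq:cluster}
\text{every sequence $p_n\in(T_n\cup T)\restr K$ is bounded and has all its cluster points in $T\restr K$.}
\end{equation}
In particular, $\sup_{y\in T_n(K)}d(y,T(K))\to0$.

Let $T$ be single-valued on $\partial K$. The functions $d(\cdot,T_n(K))$ are $1$-Lipschitz, so they tend to zero uniformly on the compact set $T(K)$ if they do so pointwise. Let $x\in K$ and $y\in T(x)$. If $x\in\intr K$, then by (a) there are $(x_n,y_n)\in T_n$ tending to $(x,y)$, and eventually $x_n\in K$. If $x\in\partial K$, any choice of $y_n\in T_n(x)$ tends to $y$ by \eqref{eq:cluster}. In both cases $d(y,T_n(K))\to0$, which proves the Hausdorff convergence.

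Let $T$ be single-valued on $K$. If \eqref{eq:unif} fails, then along a subsequence there are $x_n\in K$ and $y_n\in T_n(x_n)$ such that $(x_n,y_n,T(x_n))\to(x,y,y')$ with $y\ne y'$. But $y,y'\in T(x)$ by \eqref{eq:cluster}, a contradiction. For the statement on $W$, take $K=\{x\}$.

\smallskip\noindent\textbf{(c)} Since $U\subset V$, we have $T\restr U\subset\Gamma$, whence $T(U)\subset\rge\Gamma\subset\rge T\subset\cl T(U)$. So $C=\cl(\rge\Gamma)$, and $\intr C\supset T(U)\ne\emptyset$. Also $\rge H\subset C$, because $C$ is closed. By Proposition~\ref{prop:graph}(b), $C$ is convex and $H=\Gamma=T$, and \eqref{eq:Fell} gives $T_n\to T$.

Let $S$ be $T$, or $T_n$ with $n$ large, and let $x\in\Rd$. Theorem~\ref{thm:Minty} provides $(x-y_k/k,y_k)\in S$ for $k\ge1$. The $y_k$ lie in the compact set $C$, and any cluster point belongs to $S(x)$. Thus $\dom S=\Rd$.

\smallskip\noindent\textbf{(d)} If the claim fails, then along a subsequence there are $x_n\in E$ and $y_n\in T_n(x_n)$ such that $y_n\to y$ and $T(x_n)\to y'$ for distinct $y,y'\in C$. We may also assume that either $x_n\to x\in\cl E$, or $|x_n|\to\infty$ and $x_n/|x_n|\to u$.

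In the first case, $y,y'\in H(x)=T(x)$, which is a singleton. In the second case, let $(a,b)\in T$ and choose $(a_n,b_n)\in T_n$ tending to it. Divide the inequalities
\[
\inpr{x_n-a_n,\,y_n-b_n}\ge0,\qquad \inpr{x_n-a,\,T(x_n)-b}\ge0
\]
by $|x_n|$ and pass to the limit. We find $\inpr{u,y}\ge\inpr{u,b}$ and $\inpr{u,y'}\ge\inpr{u,b}$ for all $b\in\rge T$. So $y$ and $y'$ both maximize $\inpr{u,\cdot}$ on $C$, while $E$ recedes in direction $u$. Either case contradicts $y\ne y'$.
\end{proof}

The observation used in (d), that far-away points are mapped close to the maximizers of a linear function on $C$, also underlies the proofs in \citet{GS} and \citet[Theorem~3.9]{Segers}.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
\textbf{Measurability.} The map $S\mapsto S\restr V$ is continuous, since it pulls generating open sets back to generating open sets. The closed sets that hit a given compact set form a closed collection, so those that hit a given $\sigma$-compact set form a Borel one.

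Let $F$ be $K$ or $E$, with $T$ single-valued on $F$. Being bounded on $F$ and having a closed graph, $T$ is continuous on $F$. The double supremum over $F$ exceeds $\lambda\ge0$ exactly when $T_n$ hits the $\sigma$-compact set $\{(x,y)\in F\times\Rd:|y-T(x)|>\lambda\}$, so it is a random variable.

Likewise, $\sup_{y\in T_n(K)}d(y,T(K))>\lambda$ means that $T_n$ hits $K\times\{y:d(y,T(K))>\lambda\}$, and $d(b,T_n(K))<\lambda$ means that $T_n$ hits $K\times\{y:|y-b|<\lambda\}$. Letting $b$ run through a countable dense subset of $T(K)$ shows that $d_H(T_n(K),T(K))$ is a random variable.

Finally, by Lemma~\ref{lem:bound}(a) for a constant sequence, $K\subset\intr(\dom T_n)$ holds exactly when, for some integer $j\ge1$, the set $T_n$ hits $\{x\}\times j\ball$ for all $x\in K+j^{-1}\ball$; and then $T_n(K)$ is compact. For each $j$ this is a closed condition, so the inclusion defines an event.

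\smallskip\noindent\textbf{Convergence.} In the almost sure case, apply Theorem~\ref{thm} to each outcome in an event of probability one. In the other case, only the individual laws matter, so we may work on a single probability space. All limits are non-random and all spaces are metrizable, so convergence in distribution is convergence in probability. Every subsequence therefore has a further one along which $P_n\wto P$ and $Q_n\wto Q$ almost surely, and along which all conclusions thus hold almost surely. Hence they hold in probability along the whole sequence.
\end{proof}

\appendix

\section{Proofs for Section~\ref{sec:mon}}\label{app:mon}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
A point of $\Gamma$ is related to the points of $T$ because $T$ is monotone, and to those of $\limsup T_n$ by passing to the limit in the monotonicity inequality of $T_n$.

Conversely, let $(x,y)$ be related to all of $H$. Then $(x,y)\in T$ by maximality. Theorem~\ref{thm:Minty} with $\eps=1$ provides $(x_n,y_n)\in T_n$ with $x_n+y_n=x+y$. Since $\Gamma\ne\emptyset$, there is a convergent sequence $(a_n,b_n)\in T_n$, and monotonicity gives
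\[
|x_n-a_n|^2+|y_n-b_n|^2\le|x+y-a_n-b_n|^2 .
\]
So $(x_n,y_n)$ is bounded. Any cluster point $(x',y')$ lies in $H$ and satisfies $x'+y'=x+y$, whence $0\le\inpr{x-x',y-y'}=-|x-x'|^2$. Thus $(x_n,y_n)\to(x,y)$, and $(x,y)\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:segment}]
Put $(\bar x,\bar y)=(1-s)(x,y)+s(x',y')$. For $(a,b)\in G$, the covariance identity for a two-point distribution gives
\[
0\le(1-s)\inpr{x-a,y-b}+s\inpr{x'-a,y'-b}
=s(1-s)\inpr{x-x',y-y'}+\inpr{\bar x-a,\bar y-b}.
\]
Take $a=\bar x+tv$ and $b=b_t\in G(\bar x+tv)$. As $G$ is monotone, $\inpr{v,b_t}\le\inpr{v,b_1}$, and therefore
\[
s(1-s)\inpr{x-x',y-y'}\ge t\inpr{v,\bar y-b_t}\ge t\inpr{v,\bar y-b_1}.
\]
Let $t\downarrow0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bound}]
(a) Choose $r>0$ with $K+2r\ball\subset D$. This compact set is covered by finitely many closed cubes inside $D$, and each vertex is a finite convex combination of points of $\dom\Gamma$. Hence $K+2r\ball\subset\con\{a_1,\ldots,a_m\}$ for some $(a_i,b_i)\in\Gamma$.

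Let $S$ be $T$, or $T_n$ with $n$ large. Then $S$ contains a point $(a_i',b_i')$ within distance $r$ of each $(a_i,b_i)$. Fix $M\ge r$, independent of $S$, such that $|b_i'|\le M$ and $|x-a_i'|\le M$ for all $i$ and all $x\in K$. Put $\rho=M^2/r\ge M$. We claim that
\begin{equation}\label{eq:claim}
x\in K,\quad \eps\ge0,\quad (x-\eps y,y)\in S\qquad\Longrightarrow\qquad|y|\le\rho .
\end{equation}
We may assume $|y|>M$, so that $\inpr{y,y-b_i'}\ge0$ for all $i$. Since $x+2ry/|y|$ is a convex combination of the $a_i$, some $i$ satisfies $\inpr{a_i-x,y}\ge2r|y|$, and thus $\inpr{a_i'-x,y}\ge r|y|$. By monotonicity of $S$,
\[
0\le\inpr{x-\eps y-a_i',\,y-b_i'}\le\inpr{x-a_i',\,y-b_i'}\le-r|y|+M^2,
\]
which proves \eqref{eq:claim}.

Taking $\eps=0$ gives $S(x)\subset\rho\ball$. Further, Theorem~\ref{thm:Minty} provides $(x-y_k/k,y_k)\in S$ for $k\ge1$. By \eqref{eq:claim} the $y_k$ have a cluster point, which belongs to $S(x)$ because $S$ is closed.

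(b) Let $O\subset\cl(\dom\Gamma)$ be open. A convex subset of $\Rd$ has the same interior as its closure, so $O\subset D$. For $x\in O$, choose $(x_k,y_k)\in\Gamma\subset T$ with $x_k\to x$. The $y_k$ are bounded by (a) and $\Gamma$ is closed, so $x\in\dom\Gamma$.
\end{proof}

\section{Proof for Section~\ref{sec:coupling}}\label{app:coupling}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
The sequence $(\pi_n)_n$ is tight because its margins are. Let $\pi'$ be its weak limit along a subsequence; then $\pi'\in\varPi(P,Q)$. By the portmanteau theorem, an open ball centred at a point of $\spt\pi'$ has positive $\pi_n$-mass, and hence meets $T_n$, for all large $n$ in the subsequence. So every point of $\spt\pi'$ is a limit of points of $T_n$ along that subsequence. The inequalities defining cyclical monotonicity pass to the limit, and therefore $\pi'=\pi$. By Prohorov's theorem, $\pi_n\wto\pi$.

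The same argument, now for the whole sequence, gives $\spt\pi\subset\liminf T_n$, so that $\spt\pi\subset\Gamma$. The closed set $\cl(\dom\Gamma)$ then has $P$-mass one and contains $\spt P$.
\end{proof}

\end{document}
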